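# The Frobenius inner product minimizes the algebraic complexity of rank-one approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozhasov, Muniz, Qi and Sodomaco conjectured that, among all inner products on a space of partially symmetric tensors, the Frobenius inner product gives the variety of rank-one tensors its smallest Euclidean distance degree. We prove this for every format and determine all minimizers. The inequality extends to every real rational homogeneous variety with a real point, and to all Rayleigh–Ritz degrees. The proof also gives a formula for the Euclidean distance degree of every Grassmannian in its Plücker embedding.

## 1. Introduction

Let $V_{\mathbb R}$ be a finite-dimensional real vector space with complexification $V$. Let $q$ be an inner product on $V_{\mathbb R}$, viewed as a complex quadratic form on $V$. The *Euclidean distance degree* $\mathrm{ED}_q(X)$ of a real projective variety $X\subset\mathbb P(V)$ is the number of complex critical points of $v\mapsto q(u-v)$ on the smooth locus of the cone $\widehat X$, for general $u$ [DHOST].

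Fix positive integers $n_1,\dots,n_k,d_1,\dots,d_k$. The rank-one tensors in $V=\bigotimes_i\mathrm{Sym}^{d_i}\mathbb C^{n_i+1}$ form the Segre–Veronese variety $X\cong\prod_i\mathbb P^{n_i}$. Inner products $q_i$ on the spaces $\mathbb R^{n_i+1}$ induce the *Frobenius*, or Bombieri–Weyl, inner product $F$. It satisfies
$$F(x_1^{d_1}\otimes\cdots\otimes x_k^{d_k})=\prod_i q_i(x_i)^{d_i}.$$

### Previous results

Friedland and Ottaviani [FO] computed $\mathrm{ED}_F(X)$. Kozhasov, Muniz, Qi and Sodomaco [KMQS] conjectured that $\mathrm{ED}_q(X)\ge \mathrm{ED}_F(X)$ for every inner product $q$. They proved that $F$ is a local minimum. They proved global minimality for matrices, symmetric matrices, binary forms and ternary cubics. To my knowledge these are the best previous results on the conjecture.

Ottaviani [O] computed the Frobenius ED degree of the complete flag variety. He recorded that the corresponding number for Grassmannians is unknown in general [O, §3.1].

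Salizzoni, Sodomaco and Weigert [SSW] studied the *Rayleigh–Ritz degree* $R_\omega(X,q)$, for integers $\omega\ge1$. It counts, up to sign, the critical points of a general form of degree $\omega$ on $\widehat X\cap\{q=1\}$. They showed that it equals the ED degree of the $\omega$-th Veronese image of $X$ for the Bombieri–Weyl form induced by $q$ [SSW, Corollary 2.7]. In particular $R_1(X,q)=\mathrm{ED}_q(X)$.

### New results

**Theorem A.** *Let $X$ be any Segre–Veronese variety. For every inner product $q$,*
$$\mathrm{ED}_q(X)\ge \mathrm{ED}_F(X).$$
*Equality holds if and only if there are inner products $q_i$ on $\mathbb R^{n_i+1}$ with*
$$q(x_1^{d_1}\otimes\cdots\otimes x_k^{d_k})=\prod_i q_i(x_i)^{d_i}\quad\text{for all }x_1,\dots,x_k.$$
*Both assertions also hold for $R_\omega$, for every $\omega\ge1$.*

Thus the minimizers are the Frobenius inner products, modulo quadrics vanishing on $X$.

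The inequality is a case of a more general theorem. Let $G\subset GL(V)$ be a connected semisimple algebraic group, defined over $\mathbb R$ and acting irreducibly with highest weight $\lambda$. Let $X=G/P\subset\mathbb P(V)$ be its closed orbit, and assume $X(\mathbb R)\neq\emptyset$. Call an inner product $F$ *adapted* if the Lie algebra $\mathfrak g$ is closed under transposition with respect to $F$.

Adapted inner products exist by Mostow's theorem [M]. Examples are the Frobenius inner products above, the standard inner product on $\Lambda^k\mathbb R^n$, and the trace inner product on a tensor product of spaces of Hermitian matrices.

**Theorem B.** *If $F$ is adapted, then $R_\omega(X,q)\ge R_\omega(X,F)$ for every inner product $q$ and every $\omega\geq 1$.*

Proposition 8 computes this minimum for all split groups. For Grassmannians there is the following formula, in which $[x^a]$ extracts a coefficient of a power series.

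**Theorem C.** *For $\mathrm{Gr}(k,n)\subset\mathbb P(\Lambda^k\mathbb C^n)$ with the standard inner product, $R_\omega$ equals*
$$\sum_{0\le a_1<\dots<a_k\le n-1}[x_1^{a_1}\cdots x_k^{a_k}]\ \frac{\prod_{j}(1-x_j)^{a_j}}{1-\omega(x_1+\dots+x_k)}\prod_{i<j}\frac{x_j-x_i}{1-x_j+x_i}.$$
*Every summand is nonnegative. The case $\omega=1$ gives the ED degree.*

I classify the minimizers only for Segre–Veronese varieties.

### Method

The starting point is the idea of [SSW] that the distance problem is a critical point problem for a nonlinear Rayleigh quotient $f^2/q^\omega$. We separate the numerator from the denominator by proving an expansion over Schubert cells,
$$R_\omega(X,q)=\sum_\nu m_\nu(q)\,c_\nu(\omega).$$
The weights $c_\nu(\omega)$ are nonnegative and independent of $q$. The number $m_\nu(q)$ counts critical points of a rank-one Rayleigh quotient $\Delta^2/q$ on a general translate of a Schubert cell. On a real cell this quotient has a maximum. For an adapted inner product, that maximum is its only complex critical point.

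For $X=\mathbb P^n$, the $m_\nu$ are the polar degrees studied by Dimca–Papadima [DP] and Huh [H]. Lemmas 1 and 2 below are known results of Schürmann [S] and Aluffi–Mihalcea–Schürmann–Su [AMSS]; short proofs are included. Lemma 3 counts critical points with logarithmic forms, as in [CHKS]. For related sign results see [ScSiW].

### Standard tools

Write $N=\dim X$. For a form $s$ on $V$, put $U_s=X\setminus\{s=0\}$.

Aluffi and Harris [AH, Theorem 8.1] proved that the ED degree of a smooth projective variety of dimension $N$ is $(-1)^N$ times the Euler characteristic of the complement in it of the isotropic quadric and a general hyperplane. Applied to the Veronese image of $X$, this gives
$$R_\omega(X,q)=(-1)^N\chi(U_q\cap U_f)\qquad(f\text{ general of degree }\omega).\tag{1}$$

We also use the following facts.

* *Kleiman transversality* [Kl]. Two morphisms from smooth varieties to $X=G/P$ become transversal after one is translated by a general $g\in G$.
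* *Logarithmic Gauss–Bonnet* (see [A]). If $D$ is a simple normal crossing divisor on a smooth projective variety $Y$, then $\chi(Y\setminus D)=\int_Y c(T_Y(-\log D))$.
* The Euler characteristic of complex varieties is additive, can be computed fibrewise, and is unchanged on passing to the fixed locus of a torus.

## 2. The expansion over Schubert cells

Fix a maximal torus $T$ and opposite Borel subgroups $B,B^-\supset T$, with Weyl group $W$. The $T$-fixed points of $X$ are the weight lines $[v_\nu]$, for $\nu\in W\lambda$. Put
$$C_\nu=B[v_\nu],\qquad C^\nu=B^-[v_\nu],\qquad X_\nu=\overline{C_\nu}.$$
Then $\dim C_\nu+\dim C^\nu=N$. Translation by the longest element of $W$ carries the cells $C^\nu$ bijectively to the cells $C_{\nu'}$.

Let $\Delta_\nu\in V^*$ take the value $1$ on $v_\nu$ and vanish on the other weight spaces. The span of $\widehat X_\nu$ is spanned by $v_\nu$ and vectors of higher weight. Hence
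$$\Delta_\nu(bv)=\nu(b)\Delta_\nu(v)\qquad(b\in B,\ v\in\widehat X_\nu).\tag{2}$$
Every other cell in $X_\nu$ contains a fixed point where $\Delta_\nu=0$. Therefore $C_\nu=X_\nu\setminus\{\Delta_\nu=0\}$.

Let $A\subset X$ be smooth, irreducible and locally closed. By resolution of singularities it has a *log model*. This is a morphism $\pi:Y\to X$ from a smooth projective variety, together with a simple normal crossing divisor $D$, such that $\pi^{-1}(A)=Y\setminus D$ maps isomorphically onto $A$. Choose a log model and put
$$\mathrm{csm}(A)=\pi_*c(T_Y(-\log D))\in H^*(X).$$

**Lemma 1.** *For two such subvarieties $A,A'$ and general $g\in G$,*
$$\chi(A\cap gA')=\int_X\frac{\mathrm{csm}(A)\,\mathrm{csm}(A')}{c(T_X)}.$$

We denote this number by $\langle A,A'\rangle$.

*Proof.* Take log models $(Y,D,\pi)$ and $(Y',D',\pi')$, and set
$$Z=\{(y,y'):\pi(y)=g\pi'(y')\},\qquad E=(D\times Y')\cup(Y\times D').$$
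Apply Kleiman transversality to every pair of strata of $(Y,D)$ and $(Y',D')$. It shows that $Z$ is smooth, has normal bundle $\pi^*T_X$, and is transversal to all strata of $E$. Thus $E_Z=E\cap Z$ has simple normal crossings, and there is an exact sequence
$$0\to T_Z(-\log E_Z)\to T_{Y\times Y'}(-\log E)|_Z\to\pi^*T_X\to0.$$
Also $Z\setminus E_Z\cong A\cap gA'$. The class of $Z$ is the pullback of the diagonal of $X\times X$, and $g$ acts trivially on cohomology. Gauss–Bonnet and the projection formula give the result. ∎

**Lemma 2.** $\displaystyle\langle A,A'\rangle=\sum_\nu\langle A,C_\nu\rangle\langle A',C^\nu\rangle$.

*Proof.* The class $\mathrm{csm}(C^\nu)$ is $[\overline{C^\nu}]$ plus terms of lower dimension. These classes therefore form a basis of $H^*(X)$.

Since $BB^-$ is dense in $G$, we have $\langle C_\nu,C^{\nu'}\rangle=\chi(C_\nu\cap C^{\nu'})$. Counting $T$-fixed points shows that this is $\delta_{\nu\nu'}$. Hence
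$$\mathrm{csm}(A)=\sum_\nu\langle A,C_\nu\rangle\,\mathrm{csm}(C^\nu).$$
Pair this identity with $\mathrm{csm}(A')$. ∎

For a form $s$ of degree $e\ge1$ that does not vanish identically on $X$, define
$$m_\nu(s)=(-1)^{\dim C_\nu}\langle U_s,C_\nu\rangle .$$

**Lemma 3.** *For general $g\in G$, the function*
$$\varphi=\frac{s}{(\Delta_\nu\circ g^{-1})^e}$$
*has finitely many critical points on $U_s\cap gC_\nu$. Their number, with multiplicity, is $m_\nu(s)$. In particular $m_\nu(s)\ge0$.*

By convention, a function on a point has one critical point.

*Proof.* Use the pair $(Z,E_Z)$ from Lemma 1, with $A=U_s$ and $A'=C_\nu$. The zero set of $\pi^*s$ is $D$, and that of $\pi'^*\Delta_\nu$ is $D'$. By transversality, their preimages in $Z$ have no common component. So $\varphi$ has a zero or a pole along every component of $E_Z$, and nowhere else.

The section $d\log\varphi$ of $\Omega^1_Z(\log E_Z)$ thus has nonzero constant residue along every component of $E_Z$. It therefore vanishes at no point of $E_Z$. Its zero scheme is projective and lies in the affine variety $U_s\cap gC_\nu$, so it is finite. Its length is
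$$\int_Z c_{\rm top}(\Omega_Z^1(\log E_Z))=(-1)^{\dim C_\nu}\chi(Z\setminus E_Z).\qquad∎$$

For a general form $f$ of degree $\omega$, put
$$c_\nu(\omega)=(-1)^{\dim C^\nu}\chi(U_f\cap C^\nu).$$

**Proposition 4.** *We have $c_\nu(\omega)\ge0$, and for every inner product $q$,*
$$R_\omega(X,q)=\sum_{\nu\in W\lambda}m_\nu(q)\,c_\nu(\omega).\tag{3}$$

*Proof.* A general translate of a general form is again general. Hence $\chi(U_f\cap C^\nu)=\langle U_f,C^\nu\rangle$ and $\chi(U_q\cap U_f)=\langle U_q,U_f\rangle$. Lemma 3, applied to $B^-$, gives $c_\nu(\omega)\geq0$. Equation (1) and Lemma 2 give (3). ∎

## 3. Proof of Theorem B

Fix an adapted inner product $F$. We choose $T$ and $B$ using the standard structure theory of real semisimple Lie algebras [Kn, Chapter VI].

The decomposition $\mathfrak g_{\mathbb R}=\mathfrak k\oplus\mathfrak s$ into $F$-skew and $F$-symmetric elements is a Cartan decomposition. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak s$. Let $\mathfrak m$ be its centralizer in $\mathfrak k$, and let $\mathfrak n$ be the sum of the positive restricted root spaces. Then
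$$\mathfrak g_{\mathbb R}=\mathfrak n^{\mathsf T}\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n.\tag{4}$$
Choose a maximal abelian subalgebra $\mathfrak t_0\subset\mathfrak m$ and a Borel subalgebra $\mathfrak b_0\supset\mathfrak t_0$ of $\mathfrak m_{\mathbb C}$. Let $T$ and $B$ have Lie algebras
$$\mathfrak t=(\mathfrak t_0\oplus\mathfrak a)_{\mathbb C},\qquad\mathfrak b=\mathfrak b_0\oplus\mathfrak a_{\mathbb C}\oplus\mathfrak n_{\mathbb C}.$$
The first decomposition in (4) shows that
$$\{\xi\in\mathfrak b:\xi^{\mathsf T}=\xi\}=\mathfrak a_{\mathbb C}.\tag{5}$$

The trace form $\operatorname{tr}(\xi\eta)$ is invariant and nondegenerate on $\mathfrak g$. It induces a positive definite, $W$-invariant form $(\ ,\ )$ on the real span of the weights. Write $\nu^\sharp\in\mathfrak t$ for the element dual to a weight $\nu$.

Call $\nu\in W\lambda$ *real* if it vanishes on $\mathfrak t_0$. If $G$ is split, as in Theorems A and C, then $\mathfrak t_0=0$ and every $\nu$ is real.

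Suppose $\nu$ is real. Its weight line is stable under complex conjugation, so we take $v_\nu$ real with $F(v_\nu,v_\nu)=1$. Since $\nu(\xi^{\mathsf T})=\nu(\xi)$ on $\mathfrak t$, the vector $v_\nu$ is orthogonal to all other weight spaces. Hence
$$\Delta_\nu=F(v_\nu,\cdot).$$
Every root $\alpha$ of $\mathfrak m_{\mathbb C}$ vanishes on $\mathfrak a$, so it is orthogonal to $\nu$. Thus $\nu+\alpha$ is longer than $\lambda$ and is not a weight of $V$. It follows that $\mathfrak b_0v_\nu=0$ and $C_\nu=\exp(\mathfrak n_{\mathbb C})[v_\nu]$. In particular, $C_\nu$ and $X_\nu$ are defined over $\mathbb R$.

**Lemma 5.** *Let $q$ be a real quadratic form that is positive on the nonzero real points of $\widehat X$. Then $m_\nu(q)\ge1$ for every real $\nu$.*

*Proof.* The group $G(\mathbb R)$ is Zariski dense in $G$, so we may take $g$ real in Lemma 3. The Rayleigh quotient
$$[v]\longmapsto\frac{\Delta_\nu(g^{-1}v)^2}{q(v)}$$
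is continuous on the compact set of real points of $gX_\nu$. It vanishes outside $gC_\nu$ and is positive at $g[v_\nu]$. Its maximum is therefore attained at a real point of the smooth variety $U_q\cap gC_\nu$.

At that point the differential vanishes on the real tangent space, and hence on its complexification. The reciprocal function is also critical there. Apply Lemma 3. ∎

**Lemma 6.** *We have $m_\nu(F)=1$ if $\nu$ is real, and $m_\nu(F)=0$ otherwise.*

*Proof.* Let $K$ be the identity component of $G\cap O(V,F)$. By (4), $KB$ is open and dense in $G$. For $g=\kappa b\in KB$, translation by $\kappa$ and equation (2) identify the function in Lemma 3 with a constant multiple of
$$\varphi([v])=\frac{F(v,v)}{\Delta_\nu(v)^2}\quad\text{on }U_F\cap C_\nu.$$
It suffices to count the critical points of this function.

Let $[v]$ be a critical point. Define $\mu\in\mathfrak g$ by
$$\operatorname{tr}(\mu\xi)=\frac{F(\xi v,v)}{F(v,v)}\qquad(\xi\in\mathfrak g).$$
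The right side is unchanged when $\xi$ is transposed, so $\mu^{\mathsf T}=\mu$. Differentiating $\log\varphi$ along $\xi\in\mathfrak b$ and using (2) gives $\operatorname{tr}(\mu\xi)=\nu(\xi)$. Therefore $\mu-\nu^\sharp$ lies in $\mathfrak b^\perp$, the nilradical of $\mathfrak b$.

In particular $\mu\in\mathfrak b$, so $\mu\in\mathfrak a_{\mathbb C}$ by (5). Since $\mathfrak t\cap\mathfrak b^\perp=0$, we get $\mu=\nu^\sharp$. Since $\mathfrak a\perp\mathfrak t_0$, the weight $\nu$ is real.

Let $(\xi_a)$ and $(\xi^a)$ be dual bases of $\mathfrak g$. Every $v\in\widehat X$ satisfies Kostant's identity
$$\sum_a\xi_av\otimes\xi^av=(\lambda,\lambda)\,v\otimes v.$$
Indeed, it holds at a highest weight vector, and $\sum_a\xi_a\otimes\xi^a$ commutes with $G$. Contracting the first factor with $F(\cdot,v)/F(v,v)$ gives $\mu v=(\lambda,\lambda)v$.

The operator $\mu=\nu^\sharp$ acts on the space of weight $\eta$ by $(\nu,\eta)$. All weights satisfy $|\eta|\le|\lambda|=|\nu|$. By Cauchy–Schwarz, $(\nu,\eta)=(\lambda,\lambda)$ forces $\eta=\nu$. Thus $[v]=[v_\nu]$.

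Conversely, let $\nu$ be real. In the chart $\Delta_\nu=1$, write $v=v_\nu+w$ with $w\perp v_\nu$. Then $\varphi=1+F(w,w)$, so $[v_\nu]$ is critical. The Hessian on $C_\nu$ is the restriction of $2F$ to a tangent space defined over $\mathbb R$, and is therefore nondegenerate. The multiplicity is one. ∎

Proposition 4 and Lemmas 3, 5 and 6 now give
$$R_\omega(X,q)=\sum_\nu m_\nu(q)c_\nu(\omega)\ \ge\ \sum_{\nu\ \mathrm{real}}c_\nu(\omega)=R_\omega(X,F).\tag{6}$$
This proves Theorem B. Taking $G$ to be the image of $\prod_i SL_{n_i+1}$ proves the inequality in Theorem A. ∎

**Remark 7.** Nondegeneracy of $q$ cannot replace positivity. On the conic $[s^2:st:t^2]$, the nondegenerate form $x_0^2+x_0x_2-x_1^2$ restricts to $s^4$. Its ED degree is $1$ by (1), while the Frobenius value is $2$.

## 4. The value of the minimum

Assume that $G$ is split. For a Schubert cell $C$, put $e_\omega(C)=(-1)^{\dim C}\chi(U_f\cap C)$, with $f$ general of degree $\omega$. By (6), $R_\omega(X,F)$ is the sum of these nonnegative numbers over all cells.

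Let $(Y,D,\pi)$ be a log model of $C$, and let $H$ be the pullback of the hyperplane class. By Bertini's theorem, $\{\pi^*f=0\}$ is smooth and transversal to the strata of $D$. Adding it to $D$ divides $c(T_Y(-\log D))$ by $1+\omega H$. Hence
$$e_\omega(C)=(-1)^{\dim C}\int_Y\frac{c(T_Y(-\log D))}{1+\omega H}.\tag{7}$$
We evaluate (7) on standard resolutions, following the computations of Aluffi and Mihalcea [AM1, AM2].

*Proof of Theorem C.* Fix a complete flag $0=E_0\subset E_1\subset\dots\subset E_n=\mathbb C^n$. For $0\le a_1<\dots<a_k\le n-1$, let
$$Y=\{S_1\subset\dots\subset S_k:\ \dim S_j=j,\ S_j\subset E_{a_j+1}\}.$$
This is a tower of projective bundles $\mathbb P(E_{a_j+1}/S_{j-1})$, where $S_0=0$. Its dimension is $\sum_j a_j-\binom k2$. Let $D$ be the union of the relative hyperplanes $\{S_j\subset E_{a_j}\}$. Mapping a flag to $S_k$ makes $(Y,D)$ a log model of the Schubert cell with jumps at $a_1+1,\dots,a_k+1$.

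Put $x_j=c_1((S_j/S_{j-1})^*)$, so that $H=\sum_jx_j$. The relative logarithmic tangent bundle at step $j$ is $(E_{a_j}/S_{j-1})\otimes(S_j/S_{j-1})^*$. Its Chern class is
$$\frac{(1+x_j)^{a_j}}{\prod_{i<j}(1+x_j-x_i)}.$$
The Segre class of $E_{a_j+1}/S_{j-1}$ is $\prod_{i<j}(1-x_i)$. So pushforward at step $j$ sends a series $\phi$ to $[x_j^{a_j}]\bigl(\phi\prod_{i<j}(x_j-x_i)\bigr)$. The integral in (7) is therefore
$$[x^a]\ \frac{\prod_j(1+x_j)^{a_j}}{1+\omega\sum_j x_j}\prod_{i<j}\frac{x_j-x_i}{1+x_j-x_i}.$$
The substitution $x\mapsto-x$ absorbs the sign $(-1)^{\dim Y}$. Summing over $a$ proves the formula. ∎

For example, the six summands for $\mathrm{Gr}(2,4)$ are
$$1,\quad \omega-1,\quad(\omega-1)^2,\quad(\omega-1)^2,\quad 2\omega^3-4\omega^2+3\omega-1,\quad 2\omega^4-6\omega^3+8\omega^2-4\omega+1.$$
Their sum is $2(\omega^2-\omega+1)^2$.

For a general split group, let $\alpha_i$ and $s_i$ be the simple roots and reflections. On formal power series in the weights, define
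$$\partial_i\phi=\frac{\phi-s_i\phi}{\alpha_i},\qquad\Theta_i=\partial_i-s_i.$$
Let $W^P$ be the set of minimal-length representatives of $W/\mathrm{Stab}_W(\lambda)$. For each $w\in W^P$, choose a reduced word $s_{i_1}\cdots s_{i_l}$ and put $\Theta_w=\Theta_{i_1}\cdots\Theta_{i_l}$.

**Proposition 8.** *If $G$ is split and $F$ is adapted, then $R_\omega(X,F)$ is the constant term of*
$$\sum_{w\in W^P}\Theta_w\Bigl(\frac1{1-\omega\lambda}\Bigr).$$

*Proof.* Identify a weight $\eta$ with $c_1(G\times_B\mathbb C_{-\eta})$ on $G/B$, so that $H=\lambda$. Let $P_i$ be the minimal parabolic subgroup of $\alpha_i$. Consider the Bott–Samelson tower
$$Y_0=\{eB\},\qquad Y_j=Y_{j-1}\times_{G/P_{i_j}}G/B.$$
Each step is a $\mathbb P^1$-bundle with a diagonal section $\sigma_j$. With the preimages of these sections as boundary, $Y_l$ is a log model of $C_{w\lambda}$.

At step $j$, write $i=i_j$. The relative logarithmic tangent bundle has Chern class $1+\alpha_i-[\sigma_j]$. Pushforward acts by $\partial_i$ on classes from $G/B$. It therefore sends $(1+\alpha_i-[\sigma_j])\phi$ to
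$$\partial_i((1+\alpha_i)\phi)-\phi=(\partial_i+s_i)\phi.$$
Apply this successively to $(1+\omega\lambda)^{-1}$ in (7). Negating all weights turns each $\partial_i+s_i$ into $-\Theta_i$, which cancels the sign $(-1)^l$. ∎

## 5. The equality case in Theorem A

Let $X=\prod_i\mathbb P^{n_i}$ be the Segre–Veronese variety. Write $n=(n_1,\dots,n_k)$, let $e_i$ be the standard basis vectors of $\mathbb Z^k$, and put $|a|=\sum_i a_i$.

By (1), $R_\omega(X,q)$ depends only on
$$p(x_1,\dots,x_k)=q(x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}).$$
All Frobenius inner products are equivalent under $\prod_i GL_{n_i+1}(\mathbb R)$. So the condition in Theorem A is sufficient for equality. We prove that it is necessary.

### 5.1. Numerical consequences of equality

Call a real multihomogeneous form *positive* if it is positive whenever all $x_i$ are real and nonzero. The Schubert cells of $X$ are products $\prod_i\mathbb A^{b_i}$ with $0\le b\le n$. For a positive form $p$ of multidegree $2d$, the numbers of Section 2 are
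$$m_b(p)=(-1)^{|b|}\chi\bigl((A_1\times\dots\times A_k)\setminus\{p=0\}\bigr).$$
Here $A_i$ is a general $b_i$-plane in $\mathbb P^{n_i}$ with a general hyperplane removed. We may and do take these data real.

Every such $p$ is the restriction of a real quadratic form on $V$. So $m_b(p)\ge1$ by Lemma 5. The definition also gives
$$m_0=1,\qquad m_{e_i}=\deg_{x_i}(p_{\rm red})-1,\qquad\chi(X\setminus\{p=0\})=\sum_b(-1)^{|b|}m_b,\tag{8}$$
where $p_{\rm red}$ is the squarefree part of $p$.

Apply (7) to $\prod_i\mathbb A^{a_i}\subset\prod_i\mathbb P^{a_i}$, with hyperplane classes $h_i$ and $H=\sum_i d_ih_i$. The weight of this cell is
$$\gamma_a=[h^a]\frac{\prod_i(1-h_i)^{a_i}}{1-\omega H}=[h^a]\prod_i(\omega H-h_i)^{a_i}.$$
The second equality follows by taking the homogeneous part of degree $|a|$. Thus
$$R_\omega(X,q)-R_\omega(X,F)=\sum_{0\le a\le n}\bigl(m_{n-a}(p)-1\bigr)\gamma_a.\tag{9}$$
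For $\omega=1$, the identity $R_1(X,F)=\sum_a\gamma_a$ recovers the formula of [FO].

Define
$$S=\{a:\ 0\le a\le n,\ \ 2a_i\le|a|\text{ whenever }d_i=1\}.$$
We claim that $\gamma_a>0$ for $a\in S$. This is clear for $a=0$. Otherwise, divide $\mathbb Z/|a|$ into consecutive blocks of lengths $a_1,\dots,a_k$. Shift by $\max\{a_i:d_i=1\}$, or by $0$ if no $d_i$ equals $1$. When $d_i=1$, no element of block $i$ remains in that block.

Index the $a_i$ factors $\omega H-h_i$ by the elements of block $i$. In each factor, select the variable of the block to which that element moves. This contributes positively to the coefficient of $h^a$. All contributions are nonnegative, so the claim follows.

By (9), Theorem A now follows from the next statement.

**Proposition 9.** *Let $p$ be positive of multidegree $2d$. If $m_{n-a}(p)=1$ for all $a\in S$, then $p=\prod_i q_i(x_i)^{d_i}$ with each $q_i$ a positive definite quadratic form.*

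### 5.2. Separating two groups of variables

Each irreducible factor of $p$ over $\mathbb R$ has no zero on the connected set $\prod_i(\mathbb R^{n_i+1}\setminus0)$. We may therefore take it to be positive, and it has even degree in every $x_i$. Call distinct indices $i,j$ *adjacent* if some real irreducible factor involves both $x_i$ and $x_j$.

**Lemma 10.** *Suppose that $i$ and $j$ are adjacent.*

1. *We have $m_{e_i+e_j}(p)\ge3$.*
2. *If $d_i=1$, then $m_{re_i+e_j}(p)>1$ for $1\le r\le n_i$.*

*Proof.* Restrict $p$ to general real subspaces $L_i\subset\mathbb P^{n_i}$ and $L_j\subset\mathbb P^{n_j}$ of given positive dimensions. Fix general real points in the other factors.

This restriction cannot, for all general choices, be a product of a form in $x_i$ and a form in $x_j$. If it were, every mixed derivative of $\log p$ in a coordinate of $x_i$ and a coordinate of $x_j$ would vanish identically, by Zariski density. Then $\partial_y\log p$ would be independent of $x_j$ for each coordinate $y$ of $x_i$. But every irreducible factor involving $y$ divides the reduced denominator of $\partial_y\log p$. This contradicts adjacency.

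In both parts we show that the value $m=1$ forces such a product.

(1) Take $L_i$ and $L_j$ to be lines. The restriction defines a reduced curve $C\subset\mathbb P^1\times\mathbb P^1$ without real points. Its bidegree $(\alpha,\beta)$ has positive even entries, because a general real line of either ruling meets $C$ in conjugate pairs. The two general lines at infinity meet $C$ in $\alpha+\beta$ points. Hence
$$m_{e_i+e_j}=1-\chi(C)+\alpha+\beta.$$
Conjugation acts freely on $C$, so $\chi(C)$ is even and $m_{e_i+e_j}$ is odd.

Suppose $m_{e_i+e_j}=1$. The curve $C$ is connected, so $\chi(C)$ is at most one more than its number of irreducible components. It therefore has at least $\alpha+\beta-1$ components. Either all are ruling lines, or one has bidegree $(1,1)$ and the rest are ruling lines.

In the second case each ruling contributes an odd number of lines. One of them is then real, which is impossible. In the first case the restriction is a product. This proves (1).

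(2) Take $\dim L_i=r$ and $\dim L_j=1$. Write the restriction as $x^{\mathsf T}M(t)x$, where $x\in\mathbb C^{r+1}$ and $t$ is an affine coordinate on $L_j$. The real symmetric matrix polynomial $M(t)$ has degree $2d_j$. It is positive definite for real $t$, and so is its leading coefficient.

Use the chart $\ell^{\mathsf T}x=1$, with $\ell$ general and real. Put $\rho(t)=\ell^{\mathsf T}M(t)^{-1}\ell$. We compute the Euler characteristic of each fibre
$$\{x:\ell^{\mathsf T}x=1,\ x^{\mathsf T}M(t)x\ne0\}.$$

* Suppose $\det M(t)=0$. There are finitely many such $t$, so the general chart meets $\ker M(t)$. The fibre is the complement of a cone in $\mathbb C^r$ and has $\chi=0$.
* Suppose $\det M(t)\ne0$ and $\rho(t)=0$. Translation by $sM(t)^{-1}\ell$ preserves the chart and adds $2s$ to the quadratic function. Its zero set is isomorphic to $\mathbb C^{r-1}$, so the fibre has $\chi=0$.
* Otherwise, in suitable affine coordinates the function is $\rho(t)^{-1}+y_1^2+\dots+y_r^2$. Its zero set is homotopy equivalent to an $(r-1)$-sphere, so the fibre has $\chi=(-1)^r$.

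Let $\Sigma\subset\mathbb C$ be the finite set of $t$ in the first two cases. Summing over the fibres gives
$$m_{re_i+e_j}=|\Sigma|-1.$$

Suppose this equals $1$. The nonconstant real polynomial $\det M$ has no real root. Hence $\Sigma=\{z,\bar z\}$ is its set of roots, and does not depend on $\ell$.

The real rational function $\rho$ has no finite zero or pole outside $\Sigma$. It vanishes to order exactly $2d_j$ at infinity. Thus $\kappa^{d_j}\rho$ is constant, where $\kappa=(t-z)(t-\bar z)$. Since this holds for general real $\ell$, the symmetric matrix $\kappa^{d_j}M^{-1}$ is constant. So $M(t)=\kappa(t)^{d_j}M_0$, and the restriction is a product. ∎

One small format needs a separate argument.

**Lemma 11.** *Let $p$ be a positive form of multidegree $(2,2,2)$ on $(\mathbb P^1)^3$ that is irreducible over $\mathbb R$. Then $m_{(1,1,1)}(p)>1$.*

*Proof.* Let $U=\{p\ne0\}$. All pairs of indices are adjacent. By (8) and Lemma 10(1),
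$$\chi(U)\ge1-3+9-m_{(1,1,1)}.$$
It suffices to show that $\chi(U)\le5$.

Write $p=p_0z_0^2+p_1z_0z_1+p_2z_1^2$, where $z_0,z_1$ are the coordinates on the third factor. The discriminant $p_1^2-4p_0p_2$ has bidegree $(4,4)$. It defines a connected curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ without real points. The common zero set $Z\subset\Gamma$ of $p_0,p_1,p_2$ is finite, since otherwise their greatest common divisor would be a real factor of $p$.

The fibres of $U\to\mathbb P^1\times\mathbb P^1$ are $\mathbb C^*$ off $\Gamma$, are $\mathbb C$ over $\Gamma\setminus Z$, and are empty over $Z$. Hence $\chi(U)=\chi(\Gamma)-|Z|\le\chi(\Gamma)$.

If one of the rulings contributes no line to $\Gamma$, then $\Gamma$ has at most four components, and $\chi(\Gamma)\le5$. Otherwise $\Gamma$ contains a conjugate pair of lines from each ruling. The union of these four lines has Euler characteristic $4$. Every further component has Euler characteristic at most $2$ and meets that union in at least two points. Adding it cannot increase the Euler characteristic, so $\chi(\Gamma)\le4$. ∎

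### 5.3. Proof of Proposition 9

Let $I$ be a connected component of the adjacency graph. Then $p=p_Ip_{I^c}$, where the factors are positive forms in disjoint groups of variables. Consequently
$$m_b(p)=m_{b_I}(p_I)\,m_{b_{I^c}}(p_{I^c}),$$
and both factors are positive integers. An element of the set $S$ for $I$, extended by zeros, lies in the set $S$ for all indices. So the hypothesis passes to $p_I$. We may therefore assume that the graph is connected.

Suppose $k=1$. If $d_1=1$, there is nothing to prove. If $d_1\ge2$, then $n_1-1\in S$, so $\deg p_{\rm red}=2$ by (8). Thus $p$ is the $d_1$-th power of a positive definite quadratic form.

Now suppose $k\ge2$. We derive a contradiction. If all $d_i\ge2$, then $n-e_i-e_j\in S$ for any adjacent pair, contrary to Lemma 10(1).

Otherwise, among the indices with $d_i=1$, choose $i$ with $n_i$ largest. Choose $j$ adjacent to $i$. Define
$$a_j=n_j-1,\qquad a_l=n_l\ \ (l\ne i,j),\qquad s=\sum_{l\ne i}a_l,\qquad a_i=\min(n_i-1,s).$$
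Then $n-a=re_i+e_j$ for some $1\le r\le n_i$. Lemma 10(2) shows that $a\notin S$. So some index $l$ satisfies $d_l=1$ and
$$2a_l>a_i+s.$$

Since $a_i\le s$, we have $l\ne i$. Hence $a_l\le s$, and the inequality reads $a_l>a_i+(s-a_l)$. This forces $a_i<s$, so $a_i=n_i-1$. Since $a_l\le n_l\le n_i$, it also forces
$$a_l=n_l=n_i,\qquad s=a_l.$$
Therefore $l\ne j$, $k=3$ and $n_j=1$. In the order $(i,j,l)$, we have $n=(u,1,u)$ for some $u\ge1$, and $d_i=d_l=1$.

Now $(u,0,u)\in S$, so $p_{\rm red}$ has degree $2$ in $x_j$ by (8). It also has degree $2$ in $x_i$ and in $x_l$. Real irreducible factors have even degrees, so each group of variables occurs in exactly one such factor. By connectedness, it is the same factor for all three groups. Its multiplicity is one because $d_i=1$. Thus $p$ is irreducible over $\mathbb R$, of multidegree $(2,2,2)$.

If $u\ge2$, then $(u-1,1,u-1)\in S$. This gives $m_{e_i+e_l}=1$, contrary to Lemma 10(1). If $u=1$, then $0\in S$ gives $m_{(1,1,1)}=1$, contrary to Lemma 11.

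This proves Proposition 9 and completes the proof of Theorem A. ∎
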